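\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\sink}{\mathrm{sink}}
\newcommand{\Peb}{\mathit{Peb}}

\title{Sharp Nullstellensatz Size-Degree Trade-offs for Pebbling Formulas,\\ With or Without Twin Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct pebbling formulas on $n$ variables that have Nullstellensatz refutations of linear size in degree $D+1$, and are refutable in degree far below $D$, but need size $2^{\Omega(n/\log n)}$ in degree at most $D$. The exponent is optimal for pebbling formulas. The lower bound holds over every field, even with twin variables for negated literals. For the proof we extend the correspondence between Nullstellensatz and reversible pebbling so that it tracks the sets of variables occurring in the terms of a refutation. This answers two questions of de Rezende, Meir, Nordstr\"om and Robere.
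\end{abstract}

\section{Introduction}

This paper determines how abruptly, and by how much, the Nullstellensatz size of a pebbling formula can grow when the degree is restricted. We first review the relevant background on proof complexity and on pebble games, and then state the results.

\subsection{Proof Complexity}

A \emph{Nullstellensatz refutation}~\cite{BIKPP} certifies that some polynomials have no common Boolean root by writing $1$ as a polynomial combination of them and of the polynomials $x^2-x$. Its main complexity measures are \emph{degree} and \emph{size}, the latter being the number of monomials. A size-degree trade-off says that the two cannot be minimized together. Such results are known for resolution, with width in place of degree~\cite{Thapen}, for polynomial calculus~\cite{LNSS}, and for Nullstellensatz~\cite{dRMNR}.

Size is sensitive to how negation is represented. A product of $d$ factors $1-x$ has $2^d$ monomials, but it is a single monomial if every $x$ has a \emph{twin variable} $\bar x$ standing for $1-x$. Twin variables do not change degree, but they can reduce size exponentially~\cite{dRLNS}. A size lower bound proved without them therefore need not survive their introduction.

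\subsection{Pebble Games}

In Bennett's \emph{reversible pebble game}~\cite{Bennett} on a directed acyclic graph (DAG), a pebble can be added to or taken from a vertex whenever all predecessors of that vertex are pebbled. The aim is to pebble the sink with few pebbles (\emph{space}) and few moves (\emph{time}). Chan~\cite{Chan} proved that the minimum space is captured by the two-player games of Dymond and Tompa~\cite{DT} and of Raz and McKenzie~\cite{RM}. In particular, space $O(n/\log n)$ suffices for all $n$-vertex DAGs of bounded fan-in.

In the standard pebble game, where removals are free, saving a constant fraction of the pebbles can raise the time from linear to $2^{\Omega(\sqrt n)}$~\cite{PT}. Exponential blow-ups from much smaller savings are also known~\cite{GLT}. These results do not carry over directly to the reversible game, since the fast strategies rely on free removals.

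De Rezende, Meir, Nordstr\"om and Robere~\cite{dRMNR} showed that reversible time and space on $G$ equal, up to an additive $1$ in the size, Nullstellensatz size and degree for the \emph{pebbling formula} $\Peb_G$. (The statement about degree alone is from~\cite{dRMNPRV}.) Their exponential trade-off gives formulas with refutations of size $O(n^{1+\epsilon})$ in degree $O(n^{1/3}\log n)$, which need size $2^{\Omega(n^{1/6}\log n)}$ in degree up to $\Theta(n^{1/3})$. For degree up to $\Theta(n/\log n)$ they obtain a lower bound of $n^{\Omega(\log\log n)}$. They ask whether a constant decrease in degree can cause an exponential increase in size, and whether their trade-offs can be extended to twin variables. Jaser and Tor\'an~\cite{JT} later related standard pebbling to monomial calculus and derived trade-offs for that stronger system.

\subsection{Our Contributions}

We answer both questions affirmatively with a single construction. The following is a special case of Theorem~\ref{th:ns}.

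\begin{theorem}\label{th:intro}
For every constant $\epsilon>0$ there is an infinite family of explicit $3$-CNF pebbling formulas, each with $n$ variables and a threshold $D$, such that over every field:
\begin{enumerate}
\item There is a Nullstellensatz refutation in degree at most $\epsilon D$.
\item There is a Nullstellensatz refutation in degree at most $D+1$ and size $O(n)$.
\item Every Nullstellensatz refutation in degree at most $D$ has size $2^{\Omega(n/\log n)}$, even with twin variables.
\end{enumerate}
\end{theorem}

The refutations in items 1 and 2 do not use twin variables. The exponent in item 3 is best possible, because every pebbling formula over a DAG of fan-in $2$ has a minimum-degree refutation of size $2^{O(n/\log n)}$ (Corollary~\ref{cor:upper}). In terms of the game, one pebble makes the difference between linear time and time $2^{\Omega(n/\log n)}$.

The range of hard degrees can also be made very wide. For any constant $0<\alpha<1$ we obtain formulas with threshold $D=\Omega(n/\log^2 n)$ that are refutable in degree $O(D^\alpha\log^2D)$. They need size $2^{\Omega(D^\alpha)}$ in every degree up to $D$, and linear size suffices in degree $D+1$.

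Trade-offs for general CNF formulas can often be produced by conjoining two unrelated formulas~\cite{Nor}. That device is unavailable for pebbling formulas, which are minimally unsatisfiable.

To handle twin variables we extend the correspondence of~\cite{dRMNR}. Fix any family of vertex sets that is closed under subsets. We show that there is a refutation whose terms involve only sets in the family if and only if there is a reversible pebbling whose configurations lie in the family, and that both are equivalent to the existence of a decision tree whose branches lie in the family (Theorem~\ref{th:corr}). For the family of all sets of size at most $d$, these equivalences are those of~\cite{dRMNPRV,dRMNR} and~\cite{Chan}. The general form reduces size lower bounds to showing that the configurations of a pebbling cannot be \emph{covered} by few small sets.

Our graphs use the depth-robust graphs of Erd\H{o}s, Graham and Szemer\'edi~\cite{EGS}, analysed through good vertices as there and in~\cite{ABP}. They also use the majority-access argument from fault-tolerant routing~\cite{PL}. The probabilistic step is a random restriction in the spirit of~\cite{ALN}. The main new ingredient is a sequence of geometrically growing bottlenecks, together with an adversary that accounts for all of them without losing a single pebble.

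\subsection{Outline of This Paper}

Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:corr} proves the extended correspondence, and Section~\ref{sec:tradeoff} constructs the graphs and proves the trade-offs. Section~\ref{sec:concl} lists some questions that remain open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. A \emph{complex} on a finite set $V$ is a nonempty family of subsets of $V$ that is closed under taking subsets.

\subsection{Nullstellensatz}

A Nullstellensatz refutation of \emph{axioms} $B_1,\dots,B_m\in\F[x_1,\dots,x_n]$ is a polynomial identity
\[
\sum_i r_iB_i+\sum_j s_j(x_j^2-x_j)=1 .
\]
Its degree is the largest degree of a summand. Its size is the number of monomials obtained by multiplying out all summands, before any cancellation. A refutation \emph{with twin variables} may also use variables $\bar x_j$ and multiples of $x_j+\bar x_j-1$ and $\bar x_j^2-\bar x_j$. It may also write $\bar x_j$ for a factor $1-x_j$ in an axiom.

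Our lower bounds apply to a more liberal notion. A \emph{local refutation} is an identity
\[
\sum_k f_k\cdot B_{i_k}=1
\]
of functions $\{0,1\}^n\to\F$, where the $f_k$ are arbitrary functions and axioms may be repeated. A \emph{window} for the term $f_kB_{i_k}$ is a set containing the variables of $B_{i_k}$ and all variables on which $f_k$ depends.

The axioms in this paper are products of literals on distinct variables. Given a refutation with twin variables of size $S$ and degree $d$, split each $r_i$ into monomials and substitute $1-x_j$ for $\bar x_j$. The result is a local refutation with at most $S$ terms, each with a window of size at most $d$. The same holds for refutations written in $\pm1$-valued variables.

\subsection{Reversible Pebbling and Pebbling Formulas}

Let $G$ be a DAG with vertex set $V$ and, unless stated otherwise, a unique sink $z$. We say that $v$ \emph{reads} $u$ if $u$ belongs to the set $\pred(v)$ of immediate predecessors of $v$. A \emph{configuration} is a subset of $V$. A \emph{move on $v$} adds or removes $v$, and is allowed when the configuration contains $\pred(v)$.

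A \emph{reversible pebbling} is a sequence of moves from $\emptyset$ to a configuration containing $z$ and back to $\emptyset$. Its time is the number of moves, and its space is the largest size of a configuration. For a complex $\Delta$, a configuration is \emph{$\Delta$-reachable} if some sequence of moves leads to it from $\emptyset$ with all configurations in $\Delta$.

We identify each vertex $v$ with a variable $x_v$ and write $x_U=\prod_{u\in U}x_u$. The pebbling formula $\Peb_G$~\cite{BW} has the axioms
\[
A_v=(1-x_v)\,x_{\pred(v)}\quad(v\in V),\qquad A_{\sink}=x_z .
\]
If $G$ has fan-in $2$, these encode a $3$-CNF formula. A partial assignment \emph{falsifies} an axiom if it assigns all of the axiom's variables and makes it nonzero. A \emph{decision tree for $\Peb_G$} queries variables, none twice on a branch, so that the answers on each branch falsify some axiom. It is \emph{in $\Delta$} if the set of vertices queried on each branch belongs to $\Delta$.

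\begin{theorem}[{\cite[Theorem 3.1]{dRMNR}}]\label{th:source}
Over any field, $\Peb_G$ has a refutation without twin variables of size at most $t+1$ and degree at most $s$ if and only if $G$ has a reversible pebbling in time at most $t$ and space at most $s$.
\end{theorem}

We also use the fact that $r$ pebbles suffice to reach the last vertex of a directed path with at most $2^r-1$ vertices~\cite{Bennett,LV}.

\section{Reversible Pebblings and Local Refutations}\label{sec:corr}

The extended correspondence reads as follows.

\begin{theorem}\label{th:corr}
Let $G$ be a single-sink DAG, $\Delta$ a complex on its vertices, and $\F$ a field. The following are equivalent.
\begin{enumerate}
\item $\Peb_G$ has a local refutation over $\F$ in which every term has a window in $\Delta$.
\item $G$ has a reversible pebbling with all configurations in $\Delta$.
\item $\Peb_G$ has a decision tree in $\Delta$.
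\end{enumerate}
\end{theorem}

Say that a family of sets \emph{covers} a pebbling if each configuration is contained in a member of the family. Applying the theorem to the complex generated by a family gives the following.

\begin{corollary}\label{cor:cover}
The least number of windows of size at most $d$ needed in a local refutation of $\Peb_G$ equals the least number of sets of size at most $d$ that cover a reversible pebbling of $G$. This number is a lower bound on the size of degree-$d$ refutations with twin variables.
\end{corollary}

We prove the three implications in turn, and then derive a criterion for lower bounds.

\subsection{From Refutation to Pebbling}

We use the design from~\cite{dRMNPRV}, restricted to $\Delta$. The monomials $x_U$ form a basis of the functions $\{0,1\}^V\to\F$. Define a linear functional $\Lambda$ by $\Lambda(x_U)=1$ if $U$ is $\Delta$-reachable and $\Lambda(x_U)=0$ otherwise. Then $\Lambda(1)=1$.

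Suppose that item 2 fails, so that no $\Delta$-reachable configuration contains $z$. A term with axiom $B$ and window $W\in\Delta$ is a linear combination of functions $x_UB$ with $U\subseteq W$. We have $\Lambda(x_UA_{\sink})=0$ by assumption. For $B=A_v$, put $U'=U\cup\pred(v)$, so that $x_UA_v=x_{U'}-x_{U'\cup\{v\}}$. The sets $U'$ and $U'\cup\{v\}$ are subsets of $W$, and they are equal or one move apart. Hence $\Lambda(x_UA_v)=0$. Thus $\Lambda$ vanishes on every term with a window in $\Delta$, and item 1 fails.

\subsection{From Pebbling to Decision Tree}

In this subsection $G$ may have any number of sinks. Fix a topological order $\prec$ in which predecessors come first. We begin by showing that a reachable configuration can be dismantled one pebble at a time.

\begin{lemma}\label{lem:clean}
Every nonempty $\Delta$-reachable configuration $P$ contains a vertex $u$ with the following properties.
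\begin{enumerate}
\item $P\setminus\{u\}$ is $\Delta$-reachable.
\item Let $G'$ be the subgraph induced by $V'=\{v: v\prec u\}\setminus P$, and let $\Delta'=\{U\subseteq V':U\cup P\in\Delta\}$. Then some configuration of $G'$ containing $\pred(u)\setminus P$ is $\Delta'$-reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow a sequence of moves within $\Delta$ from $P$ to $\emptyset$, and let $u$ be the first vertex of $P$ to be removed. Let $P=R_0,\dots,R_t$ be the configurations before this removal. They all contain $P$, and $R_t\supseteq\pred(u)$.

Put $R'_s=R_s\cap V'$. Then $R'_0=\emptyset$, and $R'_s\cup P\subseteq R_s$ belongs to $\Delta$. Consecutive sets $R'_s$ are equal or one move apart in $G'$, and $R'_t\supseteq\pred(u)\setminus P$. This proves item 2.

For item 1, pass through the configurations $R'_s\cup P$ for $s=0,\dots,t$ and remove $u$. Then pass through $R'_s\cup(P\setminus\{u\})$ for $s=t,\dots,0$. These moves are allowed in $G$, since all predecessors of a vertex in $V'$ lie in $V'\cup(P\setminus\{u\})$.
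\end{proof}

\begin{lemma}\label{lem:tree}
Suppose that some $\Delta$-reachable configuration $P$ contains $T$. Then there is a tree of queries in $\Delta$ in which every branch either falsifies some $A_v$ or assigns $1$ to all of $T$.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $P=\emptyset$, no queries are needed. Otherwise, repeated use of Lemma~\ref{lem:clean} enumerates $P$ as $u_1,\dots,u_r$, where $u_i$ is the vertex that the lemma provides for $P_i=\{u_1,\dots,u_i\}$. Let $G_i$ and $\Delta_i$ be the corresponding graph and complex.

Query $u_1,u_2,\dots$ in order. If all answers are $1$, stop. If the first $0$ is at $u_i$, continue with the tree that the induction hypothesis gives for $G_i$, $\Delta_i$ and the set $\pred(u_i)\setminus P_i$. By the definition of $\Delta_i$, all branches are in $\Delta$.

Every predecessor in $G$ of $u_i$, or of a vertex of $G_i$, lies in $G_i$ or has been assigned $1$. So a branch that falsifies an axiom $A_v$ of $G_i$ also falsifies the axiom $A_v$ of $G$. A branch that assigns $1$ to all of $\pred(u_i)\setminus P_i$ falsifies $A_{u_i}$.
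\end{proof}

Taking $T=\{z\}$ shows that item 2 of Theorem~\ref{th:corr} implies item 3.

\subsection{From Decision Tree to Refutation}\label{sec:treetoref}

For each branch, multiply together $x_v$ for the answers $1$ and $1-x_v$ for the answers $0$. This product is a multiple of the axiom that the branch falsifies, and the products of all branches sum to $1$ as polynomials. This completes the proof of Theorem~\ref{th:corr}.

A tree of depth $d$ gives a refutation of degree at most $d$. An answer $0$ doubles the number of monomials and an answer $1$ preserves it, so by induction on $d$ the size is at most $3^d$. We obtain the following bound, which is implicit in~\cite{Chan,dRMNPRV}.

\begin{corollary}\label{cor:upper}
If $\Peb_G$ is refutable in degree $d$, then it is refutable without twin variables in degree at most $d$ and size at most $3^d$. If $G$ has $n$ vertices and fan-in $2$, then some minimum-degree refutation has size $2^{O(n/\log n)}$.
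\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:corr} to the complex of all sets of size at most $d$. For the second statement, use the space bound $O(n/\log n)$ from~\cite{DT,Chan} together with Theorem~\ref{th:source}.
\end{proof}

\subsection{Escape Strategies}

We say that $v$ \emph{reaches $v'$ avoiding $X$} if there is a sequence $v=v_0,\dots,v_r=v'$ of vertices outside $X$, with $r\ge0$, in which each vertex reads the next. An \emph{escape strategy} for $(G,\Delta)$ is a set of \emph{states} $(X,h)$, with $X\in\Delta$ and $h\in V\setminus X$, such that:
\begin{itemize}
\item $(\emptyset,z)$ is a state.
\item If $(X,h)$ is a state, $x\notin X$ and $X\cup\{x\}\in\Delta$, then there is a state $(X\cup\{x\},h')$ such that $h$ reaches $h'$ avoiding $X$.
\end{itemize}
This is a form of adversary strategy for the games in~\cite{DT,RM}. Note that the path from $h$ to $h'$ may pass through $x$.

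\begin{lemma}\label{lem:escape}
If $(G,\Delta)$ has an escape strategy, then $G$ has no reversible pebbling with all configurations in $\Delta$.
\end{lemma}

\begin{proof}
Otherwise there is a decision tree in $\Delta$. We walk down it, maintaining a state $(X,h)$ with $X$ the set of queried vertices, and a path from $z$ to $h$ in which each vertex reads the next. A queried vertex will have the answer $0$ exactly when it is on the path. When $x$ is queried, extend the path to $h'$ avoiding $X$, and answer accordingly. The earlier answers remain consistent with the path.

At the leaf, consider the total assignment that is $0$ exactly on the path. It extends the answers, and the only axiom it falsifies is $A_h$. But $h$ has not been queried, so the branch falsifies no axiom. This is a contradiction.
\end{proof}

\section{Sharp Nullstellensatz Trade-offs from Reversible Pebbling}\label{sec:tradeoff}

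We now state the trade-off in full. Throughout this section $D$ is a sufficiently large integer, $w$ is an integer with $\log D\le w\le D/2$, and
\[
\lambda=\log(D/w)\ge1 .
\]
All implicit constants are absolute. They are very large, and we do not try to optimize them.

\begin{theorem}\label{th:ns}
There is an explicit single-sink DAG $G$ of fan-in $2$ with $n$ vertices, where $D\le n=O(D\lambda\log w)$, such that over every field:
\begin{enumerate}
\item $\Peb_G$ has a refutation in degree $O(w\lambda^2)$.
\item $\Peb_G$ has a refutation in degree at most $D+1$ and size $O(n)$.
\item Every refutation of $\Peb_G$ in degree at most $D$ has size greater than $2^{w/400}$, even with twin variables.
\end{enumerate}
\end{theorem}

For Theorem~\ref{th:intro}, take $w=\lceil D/C\rceil$, where the constant $C$ is large enough that the degree in item 1 is at most $\epsilon D$. Then $w\le n=O(w\log w)$, and so $w=\Omega(n/\log n)$. The wide-range trade-off in the introduction is the case $w=\lceil D^\alpha\rceil$.

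Theorem~\ref{th:ns} is a consequence of the following result about pebbling.

\begin{theorem}\label{th:peb}
There is an explicit single-sink DAG $G$ of fan-in $2$ with $n$ vertices, where $D\le n=O(D\lambda\log w)$, such that:
\begin{enumerate}
\item $G$ has depth $O(w\lambda^2)$.
\item $G$ has a reversible pebbling in space at most $D+1$ and time $O(n)$.
\item No family of at most $2^{w/400}$ sets, each of size at most $D$, covers a reversible pebbling of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:ns}]
Query $z$, and as long as the current vertex has value $0$, query its predecessors and move to one with value $0$. This gives a decision tree of depth at most $2\,\mathrm{depth}(G)+1$, so item 1 follows from Section~\ref{sec:treetoref}. Item 2 follows from Theorem~\ref{th:source}, and item 3 from Corollary~\ref{cor:cover}.
\end{proof}

The graph consists of a constant-size \emph{comb} containing the sink, and of \emph{stages} $1,\dots,m$ of geometrically increasing width. The rest of the graph reads a stage only through a narrow \emph{gate}. The fast pebbling fills the gates from last to first and then pebbles the comb, which takes exactly $D+1$ pebbles in total. With one pebble fewer, an adversary can either outlast the queries in the comb or slip through a gate that is not full. The stage behind that gate is wide enough to make up for everything the adversary leaves behind.

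\subsection{Building Blocks}

\paragraph{Depth-robust graphs.}
For a power of two $N$, let $\Gamma_N$ be the following graph on $\{0,\dots,N-1\}$, a variant of the one in~\cite{EGS}. For each $i$, divide the vertices into consecutive \emph{cells} of length $2^i$. Whenever the numbers of two such cells differ by $1,\dots,5$, join the cells by a bipartite graph with $O(2^i)$ edges in which any two sets of at least $2^i/4$ vertices on opposite sides are adjacent. Explicit bipartite graphs of this kind come from constant-degree expanders and the expander mixing lemma~\cite{HLW}. In total $\Gamma_N$ has $O(N\log N)$ edges.

Call $u$ \emph{good} for $Y\subseteq\{0,\dots,N-1\}$ if every interval $J\ni u$ of vertices satisfies $|J\cap Y|\le|J|/12$. A vertex that is good for $Y$ lies outside $Y$ and is good for all subsets of $Y$.

\begin{lemma}\label{lem:egs}
At most $24|Y|$ vertices are not good for $Y$. If $u<v$ are both good for $Y$, then $\Gamma_N$ has an increasing path from $u$ to $v$ that avoids $Y$.
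\end{lemma}

\begin{proof}
Take a minimal cover of the vertices that are not good by intervals in which $Y$ has density above $1/12$. No point lies in three of these intervals, so their total length is at most $24|Y|$.

For the second statement, if $v-u\le5$ then $u$ and $v$ are adjacent. Otherwise let $e_i=\lfloor v/2^i\rfloor-\lfloor u/2^i\rfloor$, and let $\ell$ be maximal with $e_\ell\ge5$. Since $|e_i-2e_{i+1}|\le1$, we have $e_\ell\le9$, and $e_i\ge5$ for all $i\le\ell$. For $i\le\ell$, let $U_i$ be the cell of length $2^i$ with number $\lfloor u/2^i\rfloor+2$. The interval from $u$ to the end of $U_i$ has length at most $3\cdot2^i$, so $|U_i\cap Y|\le|U_i|/4$.

We claim that increasing paths avoiding $Y$ lead from $u$ to at least half of $U_i$. This holds for $U_0=\{u+2\}$. The two halves of $U_{i+1}$ are cells of length $2^i$ lying between one and three cells after $U_i$. So any half of the vertices of $U_i$ has edges to more than three quarters of $U_{i+1}$. At most a quarter of $U_{i+1}$ is in $Y$, and the claim follows.

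Symmetrically, such paths lead to $v$ from at least half of the cell of length $2^\ell$ with number $\lfloor v/2^\ell\rfloor-2$. This cell lies between one and five cells after $U_\ell$, so an edge joins the two sets.
\end{proof}

\paragraph{Butterflies.}
The \emph{butterfly} of width $c=2^r$ has layers $0,\dots,r$, each a copy of $\{0,1\}^r$. A string in layer $\ell-1$ is joined to the two strings in layer $\ell$ that agree with it outside coordinate $\ell$. Each vertex of layer $0$ is connected to each vertex of layer $r$ by a unique path that goes through the layers in order. Every vertex lies on exactly $c$ of these $c^2$ paths.

\paragraph{Fan-in reduction.}
Let $H$ be a DAG with ordered lists of predecessors. Replace every vertex $v$ having predecessors $q_1,\dots,q_f$, $f\ge3$, by a \emph{chain} $v=v^1,\dots,v^{f-1}$. Here $v^r$ reads $q_r$ and $v^{r+1}$ for $r<f-1$, and $v^{f-1}$ reads $q_{f-1}$ and $q_f$. Call the result $H^*$. Let $\pi$ map each chain vertex $v^r$ to $v$ and fix all other vertices.

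The graph $H^*$ has fan-in $2$ and at most $|V(H)|+|E(H)|$ vertices, and the chain leads from $v$ to $q_r$ in at most $r$ steps. A move on $v$ in $H$ is simulated by pebbling the rest of its chain, moving on $v$, and clearing the chain again. This takes at most $f$ temporary pebbles.

\begin{lemma}\label{lem:chain}
Let $\Delta^*$ be a complex on $V(H^*)$ and let $\Delta=\{\pi(U):U\in\Delta^*\}$. If $(H,\Delta)$ has an escape strategy, then so does $(H^*,\Delta^*)$.
\end{lemma}

\begin{proof}
Use the pairs $(X,h)$ with $X\in\Delta^*$ for which $(\pi(X),h)$ is a state. If a new vertex does not change $\pi(X)$, keep $h$. Otherwise follow the strategy for $H$. A path in $H$ avoiding $\pi(X)$ lifts through the chains to a path in $H^*$ avoiding $X$.
\end{proof}

\subsection{Stacks of Gated Stages}

We round $w$ up to a power of two and keep the value of $\lambda$. This affects only the implicit constants.

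\paragraph{Parameters.}
Let $K=2^{18}$. Define $p_m>\dots>p_0$ by
\[
p_m=D+1,\qquad k_j=\lfloor p_j/K^3\rfloor,\qquad p_{j-1}=p_j-k_j,
\]
stopping at the first value below $2K^6$, which is $p_0$. Then $p_0\ge K^6$ and $k_j\ge p_j/(2K^3)$. The $p_j$ therefore grow geometrically, and $m=O(\log D)$.

For $0\le i<j\le m$, say that $j$ \emph{follows} $i$ if $p_j\le Kp_i$. In particular, $j$ follows $j-1$. The $k_j$ with $j$ following $i$ sum to less than $Kp_i$, so there are at most $L=2K^4$ such $j$.

For $i\ge1$, let $M_i$ be the power of two with $p_i/20<M_i\le p_i/10$, and put
\[
N_i=\min\{M_i,w\},\qquad c_i=M_i/N_i .
\]
Let $b_i$ be the largest power of two not exceeding $M_i/(K^5\log M_i)$. This quantity is at least $1$ because $M_i\ge2^{104}$. Whenever $j=i$ or $j$ follows $i$, the definitions give
\begin{equation}\label{eq:par}
b_i\le k_j\le 20M_i/K^2,\qquad Lb_i(1+\log b_i)\le M_i,\qquad M_i/b_i=O(\log M_i).
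\end{equation}

We now describe a DAG $H$ of unbounded fan-in. The graph in Theorem~\ref{th:peb} is $G=H^*$.

\paragraph{Stages.}
Stage $i\ge1$ has a \emph{gate} $I_i$ of $k_i$ vertices and a set $T_i$ of $M_i$ \emph{terminals}. The terminals are ordered linearly and divided into consecutive \emph{blocks} of size $c_i$, with \emph{indices} $0,\dots,N_i-1$.

For each edge $u<v$ of $\Gamma_{N_i}$ there is a \emph{link} between blocks $u$ and $v$. It consists of two butterflies of width $c_i$ that share an end layer, called the \emph{middle}. The two outer layers are joined by perfect matchings to blocks $u$ and $v$. The edges are directed layer by layer, so that block $u$ reads the link and the link reads block $v$.

A terminal in either block has one \emph{route} to each middle vertex, namely the butterfly path from its matched vertex. Every vertex of the link lies on at most $2c_i$ routes.

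\paragraph{Connectors.}
For $i\ge1$, and for $j=i$ or $j$ following $i$, there is a \emph{connector} between $T_i$ and $I_j$. Divide $T_i$ into consecutive \emph{groups} of size $b_i$, and divide $I_j$ into $b_i$ nonempty parts of size at most $\lceil k_j/b_i\rceil$. Each group gets its own butterfly of width $b_i$, with one end layer matched to the group. The $r$th vertex of the other end layer is joined to all vertices in the $r$th part of $I_j$.

If $j=i$, then $I_i$ reads the connector and the connector reads $T_i$. If $j$ follows $i$, then $T_i$ reads the connector and the connector reads $I_j$. Each pair in $T_i\times I_j$ is connected by one butterfly path, again called a route. Every vertex of the connector lies on at most $b_i\lceil k_j/b_i\rceil\le2k_j$ routes.

\paragraph{The comb.}
Let $\beta=\lceil\log(Kp_0)\rceil$ and $a=p_0-1-\beta$. Note that $\beta+1\le p_0/K$. The comb has $2^a$ \emph{teeth}. A tooth is a sequence of $2^\beta$ vertices, each reading the next. The first vertices of the teeth form the \emph{spine}, in which each vertex also reads the next spine vertex. The first spine vertex is $z$.

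The gates $I_j$ with $j$ following $0$ have fewer than $2^\beta$ vertices altogether. In every tooth, each of these gate vertices is read by a different non-spine vertex. The comb thus has fan-in $2$ and constant size.

\medskip
The graph $H$ is acyclic and $z$ is its only sink. For the fan-in reduction, a terminal lists its predecessors in links first, by increasing index of the block that the link reads, and then its predecessors in connectors. All other orders are arbitrary.

We partition $V(H)$ into \emph{regions}. Region $V_0$ is the comb. For $j\ge1$, region $V_j$ consists of $I_j$, $T_j$, the links of stage $j$, and all connectors attached to $I_j$.

\subsection{Upper Bounds}

\paragraph{Size.}
The links of stage $i$ have $O(N_i\log N_i\cdot c_i(1+\log c_i))=O(M_i\lambda\log w)$ edges. By~\eqref{eq:par}, each of the at most $L+1$ connectors at $T_i$ has
\[
O\bigl((M_i/b_i)(k_j+b_i(1+\log b_i))\bigr)=O(M_i\log M_i)
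\]
edges. Since $\log M_i\le\lambda+\log w$ and $\sum_iM_i=O(D)$, we get $n=O(D\lambda\log w)$. The gates and the comb alone have more than $D$ vertices.

\begin{proof}[Proof of item 1 of Theorem~\ref{th:peb}]
Follow a path of $G$ backwards from $z$. It visits stages in increasing order. Going from $I_i$ to $T_i$ takes $O(\log M_i)$ steps by~\eqref{eq:par}. By the ordering of predecessors, going from block $u$ through a link to block $v$ takes at most $(v-u)+2\log c_i+1$ steps. Going from $T_i$ to a later gate takes $N_i+L+O(\log M_i)$ steps. Stage $i$ therefore contributes $O(N_i(1+\log c_i))$.

The stages with $c_i=1$ have $p_i<20w$ and contribute $O(w)$ together. There are $O(\lambda)$ other stages, and each contributes $O(w\lambda)$.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem~\ref{th:peb}]
For $i=m,\dots,1$, suppose that exactly the gates $I_{i+1},\dots,I_m$ are pebbled. They hold $p_m-p_i$ pebbles. We add $I_i$ by the following moves in $H$. To \emph{load} the last layer of a link or butterfly means to pebble all of it and then clear the other layers in reverse order. Unloading reverses these moves.
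\begin{enumerate}
\item Pebble the terminals of $T_i$ from last to first.

While working on a block, keep loaded the layers that it reads in its at most $N_i$ links. This takes at most $M_i$ pebbles. Loading or unloading one link takes at most $c_i(2\log c_i+1)\le3M_i$ more, since $\log c_i\le\log D\le w=N_i$ when $c_i>1$.

While working on a group, keep fully pebbled its at most $L$ butterflies to later gates. By~\eqref{eq:par} this takes at most $M_i$ pebbles. Clear links and butterflies when their block or group is finished.
\item In the connector between $T_i$ and $I_i$, load the layers read by $I_i$, one butterfly at a time. Then pebble $I_i$.
\item Undo all moves of steps 1 and 2 except those on $I_i$.
\end{enumerate}
Counting terminals and gate, this uses at most $7M_i$ pebbles besides those on later gates. The vertices involved have fan-in at most $2M_i$, so the simulation in $G$ uses at most $9M_i\le p_i$. The total is at most $p_m=D+1$.

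Once all gates are pebbled, they hold $p_m-p_0$ pebbles. Reach $z$ along the spine using $a+1$ pebbles. For each move on a spine vertex, reach the second vertex of its tooth using $\beta$ pebbles, make the move, and clear the tooth. The total is at most $p_m-p_0+a+1+\beta=D+1$. Finally, reverse the whole sequence.

Every vertex of $G$ outside the comb is moved $O(1)$ times, and the comb takes constant time. So the time is $O(n)$.
\end{proof}

\subsection{The Lower Bound}

Consider any family of at most $2^{w/400}$ subsets of $V(G)$, each of size at most $D$. Let $\W$ consist of their images under $\pi$ together with $\emptyset$, and let $\Delta$ be the complex of all subsets of members of $\W$. By Lemmas~\ref{lem:escape} and~\ref{lem:chain}, item 3 of Theorem~\ref{th:peb} follows once we find an escape strategy for $(H,\Delta)$.

\paragraph{Choosing representatives.}
A terminal $t\in T_i$ is \emph{damaged} by a set $X$ if $t\in X$, or if in some link attached to its block at least $c_i/2$ of its routes meet $X$. This property is preserved when $X$ grows. Each link vertex lies on at most $2c_i$ routes, so
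\begin{equation}\label{eq:dam}
\text{at most } 4|X\cap V_i| \text{ terminals of } T_i \text{ are damaged by } X .
\end{equation}

Suppose that $|W\cap V_j|<k_j$, and let $S=I_j\setminus W$. Then
\[
|W\cap(V_j\setminus I_j)|<k_j-|W\cap I_j|=|S| .
\]
If $T_i$ has a connector to $I_j$, say that $t\in T_i$ is \emph{cut off from $I_j$ by $W$} if at least $|S|/2$ of its routes to $S$ meet $W$. Fewer than $2k_j|S|$ routes of the connector meet $W$, so
\begin{equation}\label{eq:cut}
\text{fewer than } 4k_j \text{ terminals of } T_i \text{ are cut off from } I_j \text{ by } W .
\end{equation}
This estimate holds even if only one gate vertex is missing from $W$, which is what makes the threshold exact.

\begin{lemma}\label{lem:rep}
One can choose a \emph{representative} $\rho_i(u)$ in every block $u$ of every stage $i$ so that the following hold for all $W\in\W$.
\begin{enumerate}
\item If $|W\cap V_i|<2p_i/K$, then fewer than $N_i/200$ representatives in $T_i$ are damaged by $W$.
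\item If $|W\cap V_j|<k_j$ and $T_i$ has a connector to $I_j$, then fewer than $N_i/200$ representatives in $T_i$ are cut off from $I_j$ by $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the representatives uniformly and independently. By~\eqref{eq:par}, \eqref{eq:dam} and~\eqref{eq:cut}, each requirement concerns a fixed set $B\subseteq T_i$ with $|B|\le160M_i/K\le M_i/1600$. If $c_i=1$, then $M_i=N_i$ and the requirement always holds.

Otherwise $N_i=w$. The events $\rho_i(u)\in B$ are independent, and their probabilities sum to at most $w/1600$. The probability that at least $t=\lceil w/200\rceil$ of them occur is at most
\[
(w/1600)^t/t!\le(e/8)^t\le2^{-w/200}.
\]
There are at most $|\W|\,m(L+2)=O(w\,2^{w/400})$ requirements. Since $w\ge\log D$ is large, the union bound shows that some choice meets them all.
\end{proof}

\paragraph{Paths through the stages.}
Fix such representatives. For $X\in\Delta$ and $0\le j\le m$, define
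\[
y_j(X)=\min\{|W\cap V_j| : X\subseteq W\in\W\}.
\]
This is nondecreasing in $X$ and at least $|X\cap V_j|$. Also $\sum_jy_j(X)\le D$. Stage $j\ge1$ is \emph{open} for $X$ if $y_j(X)<k_j$, and \emph{intact} for $X$ if $y_j(X)<2p_j/K$. Open stages are intact.

Let $Y_j(X)$ be the set of indices $u$ such that $\rho_j(u)$ is damaged by $X$. Call an index of stage $j$ \emph{good for $X$} if it is good for $Y_j(X)$ in $\Gamma_{N_j}$.

Suppose that stage $j$ is intact. Applying Lemma~\ref{lem:rep} to a set $W$ that attains $y_j(X)$ gives $|Y_j(X)|<N_j/200$. By Lemma~\ref{lem:egs}, fewer than $0.12N_j$ indices are not good. Hence each quarter of $\{0,\dots,N_j-1\}$ contains more than $N_j/200$ good indices. Define $h_j(X)$ to be the representative of the least good index in the second quarter. It is undamaged, so $h_j(X)\notin X$.

\begin{lemma}\label{lem:paths}
Let $X\in\Delta$.
\begin{enumerate}
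\item If $X\subseteq X'\in\Delta$ and stage $j$ is intact for $X'$, then $h_j(X)$ reaches $h_j(X')$ avoiding $X$.
\item Suppose that stage $j$ is open for $X$ and follows $i$. If $i\ge1$ and stage $i$ is intact for $X$, then $h_i(X)$ reaches $h_j(X)$ avoiding $X$. If $i=0$, then the spine vertex of any tooth disjoint from $X$ reaches $h_j(X)$ avoiding $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two undamaged terminals on opposite sides of a link. Each has routes avoiding $X$ to more than half of the middle, so they have such routes to a common middle vertex. Together with Lemma~\ref{lem:egs}, this shows that in any stage $j$,
\begin{equation}\label{eq:good}
\rho_j(u)\text{ reaches }\rho_j(v)\text{ avoiding }X\text{ whenever }u\le v\text{ are good for }X .
\end{equation}
Indices that are good for $X'$ are good for $X$, so item 1 follows.

For item 2, choose $W\in\W$ with $X\subseteq W$ and $|W\cap V_j|<k_j$, and let $S=I_j\setminus W$. By Lemma~\ref{lem:rep}, the first quarter of stage $j$ has an index $v$, good for $X$, such that $\rho_j(v)$ is not cut off from $I_j$ by $W$. Thus more than half of the vertices of $S$ reach $\rho_j(v)$ avoiding $X$. By~\eqref{eq:good}, they also reach $h_j(X)$ avoiding $X$.

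If $i=0$, the spine vertex of a tooth disjoint from $X$ reaches every vertex of $S$ avoiding $X$, and we are done. If $i\ge1$, the last quarter of stage $i$ has an index $u$, good for $X$, such that $\rho_i(u)$ is not cut off from $I_j$ by $W$. Avoiding $X$, the vertex $h_i(X)$ reaches $\rho_i(u)$ by~\eqref{eq:good}, and $\rho_i(u)$ reaches more than half of $S$. The two majorities of $S$ intersect.
\end{proof}

\paragraph{The strategy.}
Define the \emph{deficits}
\[
\delta_j(X)=p_j-\sum_{i=0}^{j}y_i(X)\qquad(0\le j\le m).
\]
They are nonincreasing in $X$, and they satisfy
\begin{equation}\label{eq:def}
\delta_j\le p_j,\qquad \delta_m\ge1,\qquad \delta_j=\delta_{j-1}+k_j-y_j\quad(j\ge1).
\end{equation}
In particular, $\delta_j\le\delta_{j-1}$ whenever stage $j$ is not open.

Stage $j\ge1$ is \emph{due} for $X$ if it is open and $\delta_{j-1}(X)\le p_j/K$. A number $i\in\{0,\dots,m\}$ is \emph{admissible} for $X$ if no stage $j>i$ is due and, when $i\ge1$, we have $\delta_{i-1}(X)\le p_i/K$.

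\begin{claim}\label{cl:alive}
Let $i$ be admissible for $X$. If $i\ge1$, then stage $i$ is intact for $X$. If $i=0$, then $|X\cap V_0|\le a+\beta$.
\end{claim}

\begin{proof}
Suppose that $\delta_i\le0$. Since $\delta_m\ge1$, some stage after $i$ is open. The first such stage $j$ has $\delta_{j-1}\le\delta_i\le0$, so it is due. This contradicts admissibility, and hence $\delta_i\ge1$.

For $i\ge1$ we get $y_i=\delta_{i-1}+k_i-\delta_i<2p_i/K$. For $i=0$ we get $|X\cap V_0|\le y_0\le p_0-1=a+\beta$.
\end{proof}

Let $s=|X\cap V_0|\le a+\beta$. A \emph{comb position} for $X$ is defined as follows.
\begin{itemize}
\item If $s\le a$, it is the first spine vertex in a run of $2^{a-s}$ consecutive teeth disjoint from $X$.
\item If $s>a$, it is the first vertex in a run of $2^{a+\beta-s}$ consecutive vertices of one tooth, all outside $X$.
\end{itemize}
We declare $(X,h)$ to be a \emph{state at level $i$} if $i$ is admissible for $X$ and either $i\ge1$ and $h=h_i(X)$, or $i=0$ and $h$ is a comb position for $X$.

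\begin{claim}\label{cl:access}
If $(X,h)$ is a state at level $i$, then $h$ reaches $h_j(X)$ avoiding $X$ for every stage $j>i$ that is open for $X$.
\end{claim}

\begin{proof}
Let $j_1<j_2<\cdots$ be the open stages after $i$, and put $j_0=i$. For $r\ge1$, stage $j_r$ is not due, and no stage strictly between $j_{r-1}$ and $j_r$ is open. By~\eqref{eq:def},
\[
p_{j_r}/K<\delta_{j_r-1}\le\delta_{j_{r-1}}\le p_{j_{r-1}} .
\]
So $j_r$ follows $j_{r-1}$.

If $i=0$, the same inequalities give $\delta_0>p_0/K\ge\beta+1$. Then $|X\cap V_0|\le p_0-\delta_0<a$, so $h$ is the spine vertex of a tooth disjoint from $X$. If $i\ge1$, stage $i$ is intact by Claim~\ref{cl:alive}. In both cases we can apply item 2 of Lemma~\ref{lem:paths} for $r=1,2,\dots$ in turn.
\end{proof}

\begin{proof}[Proof of item 3 of Theorem~\ref{th:peb}]
We check that the states form an escape strategy. Since $\emptyset\in\W$, all $y_j(\emptyset)$ are $0$. Hence $\delta_{j-1}(\emptyset)=p_{j-1}>p_j/K$ for all $j\ge1$, no stage is due, and $(\emptyset,z)$ is a state at level $0$.

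Let $(X,h)$ be a state at level $i$, and let $X'=X\cup\{x\}\in\Delta$ with $x\notin X$. There are two cases.

\emph{Some stage after $i$ is due for $X'$.} Let $j$ be the last such stage. Then $j$ is admissible for $X'$, so $(X',h_j(X'))$ is a state. Stage $j$ is open for $X'$ and hence for $X$. Avoiding $X$, the vertex $h$ reaches $h_j(X)$ by Claim~\ref{cl:access}, and $h_j(X)$ reaches $h_j(X')$ by Lemma~\ref{lem:paths}.

\emph{No stage after $i$ is due for $X'$.} Deficits do not increase, so $i$ is admissible for $X'$ and Claim~\ref{cl:alive} applies to $X'$. If $i\ge1$, move to $h_i(X')$ by Lemma~\ref{lem:paths}. If $i=0$ and $x\notin V_0$, keep $h$.

If $i=0$ and $x\in V_0$, then $s=|X\cap V_0|<a+\beta$. Split the run that witnesses the comb position $h$ into two halves. When $s=a$, the run is a single tooth, and we split its $2^\beta$ vertices. One of the halves does not contain $x$. Its first vertex is a comb position for $X'$, and $h$ reaches it avoiding $X$.
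\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have shown that the Nullstellensatz size of a pebbling formula can jump between consecutive degrees from linear to $2^{\Theta(n/\log n)}$, the largest order possible, and that twin variables do not prevent this.

When $D/w$ is bounded, the lower bound in Theorem~\ref{th:ns} matches Corollary~\ref{cor:upper} up to a constant factor in the exponent. In general the two exponents differ by a factor $O(\log^2(D/w))$. The exponential trade-off of~\cite{dRMNR} has no such loss, although it is not sharp and is proved without twin variables. We do not know whether a sharp threshold, a polynomially wide range of degrees and a tight exponent can be had together.

Corollary~\ref{cor:cover} determines the number of windows exactly, but it gives only a lower bound on the number of monomials with twin variables. It would be interesting to know whether the two are polynomially related for all pebbling formulas.

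\end{document}
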